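\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A short proof of the theta lift theorems for local Maass forms}
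\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Kane, and Viazovska showed that two regularized theta lifts send weak Maass forms of half-integral weight to local Maass forms, and they computed the lifts of Poincar\'e series. In this paper, we prove both of their theorems by one short argument. The lifts are obtained from a Gamma integral and dominated convergence, and the eigenvalue equation is read off from one derivative of a single summand.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Locally harmonic Maass forms go back to Bringmann, Kane, and Kohnen \cite{BKK} and, in weight zero, to H\"ovel \cite{Hovel}. They are modular, and they are harmonic away from a net of geodesics, across which they may jump. Bringmann, Kane, and Viazovska \cite{BKV} obtained the examples of \cite{BKK} from a regularized theta lift and deformed them into local Maass forms with other eigenvalues (see Section \ref{sec:basic} for the definitions). They did the same for Zagier's cusp forms, using the kernel of Shintani \cite{Shintani}. We give a common, simpler proof of these two results.

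Throughout, $k\in2\N$ and $D>0$ is a discriminant. We write $z=x+iy$ and $\tau=u+iv$ for points of $\HH$, $\sigma:=\re(s)$, and $e(t):=e^{2\pi it}$. Let $\QQ$ be the lattice of integral binary quadratic forms $Q=[a,b,c]$, put $D_Q:=b^2-4ac$, and let $\QQ_D$ consist of the forms with $D_Q=D$. We set
\[
Q_z:=\frac{a|z|^2+bx+c}{y},\qquad w_Q:=\frac{D_Q\,y^2}{|Q(z,1)|^2},\qquad E_D:=\bigcup_{Q\in\QQ_D}\{z\in\HH:Q_z=0\}.
\]
The two theta functions are
\begin{align*}
\Theta(z,\tau)&:=y^{-2k}v^{\frac12}\sum_{Q\in\QQ}Q(z,1)^ke^{-4\pi Q_z^2v}e(D_Q\tau),\\
\Theta^*(z,\tau)&:=v^k\sum_{Q\in\QQ}Q_zQ(z,1)^{k-1}e^{-4\pi|Q(z,1)|^2v/y^2}e(-D_Q\tau).
\end{align*}
For $H$ of weight $k+\frac12$ and $\frac32-k$, respectively, they define the lifts
\[
\Phi_k(H)(z):=\langle H,\Theta(z,\cdot)\rangle^{\reg},\qquad \Phi^*_{1-k}(H)(z):=\langle H,\Theta^*(-\overline z,\cdot)\rangle^{\reg}.
\]
To describe the images of the Poincar\'e series $P_{\kappa,s,D}$ in Kohnen's plus space, put
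\[
\lambda_s:=\left(s-\tfrac k2-\tfrac14\right)\left(\tfrac34-s-\tfrac k2\right),\qquad C_s:=\frac{\Gamma\left(s+\frac k2-\frac14\right)}{6(4\pi)^{\frac k2-\frac14}\Gamma(2s)}.
\]
In positive weight, the relevant series is
\[
f_{k,s,D}(z):=C_sD^{\frac k2+\frac14}\sum_{Q\in\QQ_D}Q(z,1)^{-k}w_Q^{s-\frac k2-\frac14}\,{}_2F_1\left(s-\tfrac k2-\tfrac14,s+\tfrac k2-\tfrac14;2s;w_Q\right).
\]
It deforms Zagier's \cite{ZagierDN} function
\[
f_{k,D}(z):=\frac{D^{k-\frac12}}{\binom{2k-2}{k-1}\pi}\sum_{Q\in\QQ_D}Q(z,1)^{-k}.
\]

\begin{theorem}[Theorem 1.1 of \cite{BKV}]\label{thm:pos}
Let $\sigma\geq\frac k2+\frac14$.
\begin{enumerate}
\item The series $f_{k,s,D}$ is a weight $2k$ local Maass form with eigenvalue $4\lambda_s$ and exceptional set $E_D$. At $s=\frac k2+\frac14$ it is the cusp form
\begin{equation}\label{eqn:cusp}
f_{k,\frac k2+\frac14,D}=\frac{2^{2k-3}}{3(2k-1)}(4\pi D)^{\frac34-\frac k2}f_{k,D}.
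\end{equation}
\item If $H$ is a weak Maass form of weight $k+\frac12$ and eigenvalue $\lambda_s$, then $\Phi_k(H)$ is a weight $2k$ local Maass form with eigenvalue $4\lambda_s$. One has $\Phi_k\big(P_{k+\frac12,s,D}\big)=f_{k,s,D}$.
\end{enumerate}
\end{theorem}

The negative weight counterpart, which gives the functions of \cite{BKK} at $s=\frac k2+\frac14$, is
\[
\mathcal F_{1-k,s,D}(z):=C_sD^{\frac34-\frac k2}\sum_{Q\in\QQ_D}\sgn(Q_z)Q(z,1)^{k-1}w_Q^{s+\frac k2-\frac34}\,{}_2F_1\left(s+\tfrac k2-\tfrac34,s-\tfrac k2+\tfrac14;2s;w_Q\right).
\]

\begin{theorem}[Theorem 1.3 of \cite{BKV}]\label{thm:neg}
Let $\sigma\geq\frac k2-\frac34$.
\begin{enumerate}
\item For $\sigma>\frac34$, the series $\mathcal F_{1-k,s,D}$ is a weight $2-2k$ local Maass form with eigenvalue $4\lambda_s$ and exceptional set $E_D$.
\item If $H$ is a weak Maass form of weight $\frac32-k$ and eigenvalue $\lambda_s$, then $\Phi^*_{1-k}(H)$ is a weight $2-2k$ local Maass form with eigenvalue $4\lambda_s$. For $\sigma>1$, one has $\Phi^*_{1-k}\big(P_{\frac32-k,s,D}\big)=\mathcal F_{1-k,s,D}$.
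\end{enumerate}
\end{theorem}

\begin{remark}
The conditions $\sigma>\frac34$ and $\sigma>1$ are not displayed in the statement in \cite{BKV}. They are automatic unless $k=2$, and then they only ensure that the series exist. Indeed, the Poincar\'e series are defined in \cite{BKV} only for $\sigma>1$, and the forms $[0,1,c]$ alone contribute terms of size $|c|^{\frac12-2\sigma}$ to $\mathcal F_{-1,s,1}$. We comment on analytic continuation at the end of Section \ref{sec:small}.
\end{remark}

The proof also yields Theorem 1.5 of \cite{BKV}, in a larger range.

\begin{theorem}\label{thm:xi}
Let $\sigma>\frac34$ and $\xi_\ell:=2iy^\ell\overline{\frac{\partial}{\partial\overline z}}$. On $\HH\setminus E_D$ one has
\[
\xi_{2-2k}\left(\mathcal F_{1-k,s,D}\right)=2\left(\overline s+\tfrac k2-\tfrac34\right)f_{k,\overline s,D},\qquad
\xi_{2k}\left(f_{k,s,D}\right)=2\left(\overline s-\tfrac k2-\tfrac14\right)\mathcal F_{1-k,\overline s,D}.
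\]
\end{theorem}

The argument in \cite{BKV} has two stages. First, the Poincar\'e series are unfolded by Zagier's method \cite{ZagierRS}, in which one removes a horoball at each rational point and then folds these horoballs back up. The main term is evaluated, separately in each weight, through integral representations of the Whittaker and hypergeometric functions. Second, the eigenvalue equation is transferred from $\tau$ to $z$. This requires two differential identities between $\Theta$ and $\Theta^*$, Stokes's Theorem, Whittaker asymptotics for the boundary terms, and the action of $\xi$ on Poincar\'e series.

We need none of these tools for $\sigma>1$, which includes the entire range in which that argument operates. Instead, we treat both weights at once in three steps.
\begin{enumerate}
\item[(i)] Integrating a power series term by term produces $f_{k,s,D}$ and $\mathcal F_{1-k,s,D}$ (Lemma \ref{lem:gamma}).
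\item[(ii)] The truncation is put on the kernel and removed by dominated convergence (Lemma \ref{lem:limit}). This one step handles the horoballs, the other cusps, and Kohnen's projection.
\item[(iii)] One derivative, \eqref{eqn:key}, exchanges the summands of the two series. Used twice, it gives the eigenvalue equation.
\end{enumerate}

Several ingredients are due to others. Unfolding Maass--Poincar\'e series against a theta kernel is Bruinier's method \cite[Chapter 2]{Bruinier}, and the integral in (i) is the classical Laplace transform of Kummer's function. Step (ii) is in the spirit of the truncated Poincar\'e series of Ehlen and Sankaran \cite{ES}. Termwise differentiation appears in \cite{BKK} in the harmonic case. The closest work to (iii) is that of Bringmann and Kane \cite[Theorem 1.4]{BK}, who apply the raising and lowering operators termwise to these series for large $\sigma$, while quoting the local Maass property from \cite{BKV}. Up to conjugation, \eqref{eqn:key} is their lowering formula; here it serves to prove that property. Finally, Crawford and Funke \cite{CF} treat the negative weight lift of harmonic forms of any level by analyzing the theta integral directly, following \cite{Borcherds,Bruinier}. We use that method only for $k=2$ and $\sigma\leq1$, a case that the proof in \cite{BKV} does not reach.

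Sections \ref{sec:basic} and \ref{sec:theta} contain background that either proof requires, including the spanning and convergence statements that \cite{BKV} uses without proof. Steps (i) and (ii) are carried out in Section \ref{sec:image}. Step (iii) and the proofs of the theorems follow in Section \ref{sec:relation}. Section \ref{sec:small} adds the case $k=2$, $\sigma\leq1$.

\section{Basic facts and notation}\label{sec:basic}

To cover both lifts, we let
\[
(j,\eps)=(k,0)\quad\text{or}\quad(j,\eps)=(1-k,1),\qquad\kappa:=j+\tfrac12,
\]
and we write $\pm$ for the sign of $\kappa$. The lift from weight $\kappa$ to weight $2j$ is denoted by $\Phi$.

\subsection{Regularized inner products}
Put $\Gamma:=\Gamma_0(4)$ and $d\mu:=v^{-2}du\,dv$. For $g\in\GL_2^+(\Q)$, tacitly lifted to the metaplectic cover, $|g$ is the unitary weight $\kappa$ slash operator; on $\Gamma$ it carries the theta multiplier. Let $\height(\tau):=\max_{\gamma\in\SL_2(\Z)}\im(\gamma\tau)$, so that $\height(\tau)=v$ for $v\geq1$, and let $\chi_T$ be the indicator function of $\{\height\leq T\}$. Truncating the fundamental domain at height $T$ amounts to multiplying by $\chi_T$. The regularized inner product of \cite{BKV} is therefore
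\[
\langle H,G\rangle^{\reg}=\lim_{T\to\infty}\langle H,\chi_TG\rangle,\qquad\text{where}\qquad\langle H,G\rangle:=\frac16\int_{\Gamma\backslash\HH}H\overline Gv^\kappa d\mu.
\]

Kohnen's projection $\pr$ is a real linear combination of the identity and a self-adjoint double coset operator, and it fixes the plus space \cite[Propositions 1 and 2]{Kohnen}. These are formal identities, which do not use holomorphy. In particular, $\pr$ is a finite linear combination of operators $|g$, it preserves compactness of support modulo $\Gamma$, and $\langle H|\pr,G\rangle=\langle H,G|\pr\rangle$ for locally bounded $H$ and $G$ if $G$ has such support.

\subsection{Weak Maass forms and Poincar\'e series}
The hyperbolic Laplacian is
\[
\Delta_\kappa:=-v^2\left(\partial_u^2+\partial_v^2\right)+i\kappa v\left(\partial_u+i\partial_v\right)=-\xi_{2-\kappa}\circ\xi_\kappa.
\]
For rational $m>0$, define
\begin{equation}\label{eqn:seed}
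\psi_m(\tau):=\frac{(4\pi m)^s}{\Gamma(2s)}v^{s-\frac\kappa2}e^{-2\pi mv}\,{}_1F_1\left(s-\tfrac{|\kappa|}2;2s;4\pi mv\right)e(\pm mu).
\end{equation}
This is the function $\psi_{\pm m,\kappa}(s;\tau)$ of \cite{BKV}, because $M_{\mu,s-\frac12}(t)=t^se^{-t/2}{}_1F_1(s-\mu;2s;t)$. For $g\in\SL_2(\Z)$, let $\Gamma_g\subset\Gamma$ be the stabilizer of the cusp $g\infty$ and let $n_g$ be its width. At this cusp we only consider those $m$ for which $\psi_m|g^{-1}$ is $\Gamma_g$-invariant.

A \emph{weak Maass form} with eigenvalue $\lambda_s$ is a real analytic function $H$ of weight $\kappa$ for $\Gamma$ with $\Delta_\kappa H=\lambda_sH$ and the following growth. For each $g\in\SL_2(\Z)$, the function $H|g$ is a finite linear combination of the $\psi_m$ (a \emph{principal part}) plus a remainder that is $O(v^{1-\sigma-\frac\kappa2})$ as $v\to\infty$. We do not need to assume that $H$ lies in the plus space.

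For $\sigma>1$, define the Poincar\'e series \cite{Fay}
\[
P_{g,m}:=\sum_{\gamma\in\Gamma_g\backslash\Gamma}\psi_m\big|g^{-1}\gamma,\qquad P_{\kappa,s,D}:=P_{1,D}\big|\pr.
\]
For bounded $v$ we have $v^{\frac\kappa2}\psi_m\ll v^\sigma$. Comparison with the Eisenstein series thus shows that $P_{g,m}$ is a weak Maass form, with principal part $\psi_m$ at $g\infty$ and $0$ at the inequivalent cusps. If $G$ has weight $\kappa$, is locally bounded, and has compact support modulo $\Gamma$, then ordinary (absolutely convergent) unfolding gives
\begin{equation}\label{eqn:unfold}
\langle P_{g,m},G\rangle=\frac{n_g}6\Lambda_m(G|g),\qquad\text{where}\qquad\Lambda_m(G):=\int_0^\infty\left[\psi_m\overline G\right]v^{\kappa-2}dv.
\end{equation}
Here $[\,\cdot\,]$ is the mean over $u$ of a function with a rational period.

\begin{lemma}\label{lem:span}
If $\sigma>1$ and $\sigma\geq\frac{|\kappa|}2$, then the $P_{g,m}$ span the weak Maass forms with eigenvalue $\lambda_s$.
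\end{lemma}

\begin{proof}
After subtracting Poincar\'e series, we may assume that $H$ has no principal parts. Put $\widetilde H:=H$ if $\kappa>0$ and $\widetilde H:=v^\kappa\overline H$ if $\kappa<0$. Unless it vanishes, $\widetilde H$ is a square-integrable eigenfunction of $\Delta_{|\kappa|}$, and its eigenvalue is $(s-\frac{|\kappa|}2)(1-s-\frac{|\kappa|}2)$ or the conjugate. Such an eigenvalue is nonnegative, and it is zero only for holomorphic forms \cite{Roelcke}. In our range this forces $s=\frac{|\kappa|}2$, so $\widetilde H$ is a cusp form of weight $2s>2$. The ${}_1F_1$ in \eqref{eqn:seed} then equals $1$. Hence the $\widetilde P_{1,m}$ are nonzero multiples of the classical Poincar\'e series, which span the cusp forms \cite[Chapter 3]{Iwaniec}.
\end{proof}

\subsection{Local Maass forms}
A function $F:\HH\to\C$ is a \emph{local Maass form} of weight $2j$, with eigenvalue $\lambda$ and exceptional set $E$ (of measure zero), if
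\begin{enumerate}
\item[(L1)] $F|_{2j}\gamma=F$ for all $\gamma\in\SL_2(\Z)$;
\item[(L2)] near each point outside $E$, the function $F$ is real analytic and $\Delta_{2j}F=\lambda F$;
\item[(L3)] $F(z)=\frac12\lim_{r\to0^+}\left(F(z+ir)+F(z-ir)\right)$ for $z\in E$;
\item[(L4)] $F$ grows at most polynomially as $y\to\infty$.
\end{enumerate}
These conditions are preserved by finite linear combinations, if one takes the union of the exceptional sets. Since $\Delta_{2j}$ is elliptic with analytic coefficients, every distribution solution of $\Delta_{2j}F=\lambda F$ is real analytic \cite[Theorem 8.6.1]{Hormander}. In particular, locally uniform limits of solutions are solutions.

\subsection{Hypergeometric functions}
Set $\alpha_j:=s-\frac j2-\frac14$ and $\beta_j:=s+\frac j2-\frac14$. For $Q\in\QQ_D$, define
\[
h_{j,s}(w):=w^{\alpha_j}\,{}_2F_1(\alpha_j,\beta_j;2s;w),\qquad
\varphi_{j,s,Q}(z):=C_sD^{\frac j2+\frac14}\sgn(Q_z)^\eps Q(z,1)^{-j}h_{j,s}(w_Q),
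\]
with $0^0:=1$. Then $F_{j,s,D}:=\sum_{Q\in\QQ_D}\varphi_{j,s,Q}$ equals $f_{k,s,D}$ for $j=k$ and $\mathcal F_{1-k,s,D}$ for $j=1-k$.

Because $\alpha_j+\beta_j=2s-\frac12$, the $n$-th coefficient of this ${}_2F_1$ is $O(n^{-\frac32})$ by Stirling's formula. Thus $w^{-\alpha_j}h_{j,s}(w)$ is continuous on $[0,1]$. Moreover, Euler's transformation ${}_2F_1(A,B;C;w)=(1-w)^{C-A-B}{}_2F_1(C-A,C-B;C;w)$ gives
\begin{equation}\label{eqn:Euler}
h_{1-j,s}(w)=w^{\beta_j-\frac12}(1-w)^{\frac12}\,{}_2F_1(\alpha_j+1,\beta_j;2s;w)\qquad(0<w<1).
\end{equation}

\section{Quadratic forms and theta functions}\label{sec:theta}

For every $Q\in\QQ$ one has
\begin{equation}\label{eqn:split}
D_Q=y^{-2}|Q(z,1)|^2-Q_z^2.
\end{equation}
The associated majorant is $N_z(Q):=y^{-2}|Q(z,1)|^2+Q_z^2$. For $Q\in\QQ_D$ and $w=w_Q$, it follows that
\begin{equation}\label{eqn:w}
0<w\leq1,\qquad|Q(z,1)|=y\sqrt{D/w},\qquad|Q_z|=\sqrt{D(1-w)/w},\qquad N_z(Q)+D=2D/w.
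\end{equation}
From now on, estimates in $z$ refer to a region $|x|\leq A$, $y\geq A^{-1}$, with $A$ arbitrary but fixed. We write $\|Q\|:=\max(|a|,|b|,|c|)$.

\begin{lemma}\label{lem:count}
One has $\|Q\|^2\ll y^2N_z(Q)$, and hence $w_Q\ll y^2\|Q\|^{-2}$ on $\QQ_D$. For $\sigma>\frac34$, the series $\sum_{Q\in\QQ_D}w_Q^{\sigma-\frac14}$ converges locally uniformly and is $O(y^{2\sigma-\frac12})$.
\end{lemma}

\begin{proof}
The numbers $2ay$, $2ax+b$, and $\frac2y(ax^2+bx+c)$ equal $Q_z-\frac1y\re Q(z,1)$, $\frac1y\im Q(z,1)$, and $Q_z+\frac1y\re Q(z,1)$, respectively. They are therefore $O(N_z(Q)^{\frac12})$, which gives the first claim. By the divisor bound for $4ac=b^2-D$, there are $O(X^{1+\delta})$ forms in $\QQ_D$ with $\|Q\|\leq X$, for every $\delta>0$; those with $b^2=D$ number $O(X)$. Hence $\sum_{Q\in\QQ_D}\|Q\|^{\frac12-2\sigma}$ converges.
\end{proof}

Since $w_Q=1$ where $Q_z=0$, a compact set meets only finitely many of the geodesics in $E_D$. In particular, $E_D$ is closed and has measure zero.

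Let $\vartheta(\tau)$ stand for $\Theta(z,\tau)$ if $j=k$ and for $\Theta^*(-\overline z,\tau)$ if $j=1-k$, so that $\Phi(H)=\langle H,\vartheta\rangle^{\reg}$. Using \eqref{eqn:split}, and replacing $b$ by $-b$ in the second case, we find
\begin{equation}\label{eqn:theta}
v^{\frac\kappa2}\overline{\vartheta(\tau)}=v^{\frac k2+\frac34}\sum_{Q\in\QQ}p(Q)e^{-2\pi N_z(Q)v}e(\mp D_Qu),\qquad
p(Q):=\begin{cases}y^{-2k}Q(\overline z,1)^k&\text{if }\eps=0,\\ Q_zQ(z,1)^{k-1}&\text{if }\eps=1.\end{cases}
\end{equation}
Write $\vartheta=\vartheta_0+\vartheta_1$ according to the parity of $D_Q$.

The modularity of $\vartheta$, which is needed to define $\Phi$, comes from the transformation law of Siegel theta functions \cite[Theorem 4.1]{Borcherds}. Let $(L,q)$ be an even lattice of signature $(2,1)$, and let $X=X^++X^-$ be an orthogonal splitting of $L\otimes\R$ into definite subspaces. Suppose that $\mathfrak p$ is a harmonic polynomial of bidegree $(m^+,m^-)$. The law states that the series
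\[
v^{\frac12+m^-}\sum_{X\in L+h}\mathfrak p(X)\,e\left(q(X^+)\tau+q(X^-)\overline\tau\right)\qquad(h\in L'/L)
\]
form a vector of weight $\frac12+m^+-m^-$ for the Weil representation of $L$.

We take $L=\{Q:b\text{ even}\}$ and $q(Q)=D_Q/4$, so that $L'=\QQ$, with the splitting \eqref{eqn:split}. The polynomials $Q(z,1)^k$ and $Q_zQ(z,1)^{k-1}$ are harmonic of bidegrees $(k,0)$ and $(k-1,1)$. Conjugating in the second case, we see that $(\vartheta_0(\frac\tau4),\vartheta_1(\frac\tau4))$ has weight $\kappa$ for the Weil representation or its dual. By the usual dictionary \cite[\S5]{EZ}, $\vartheta$ lies in the weight $\kappa$ plus space, so $\vartheta|\pr=\vartheta$.

For $g\in\GL_2^+(\Q)$, write $\left(\begin{smallmatrix}4&0\\0&1\end{smallmatrix}\right)g$ as an element of $\SL_2(\Z)$ times an upper triangular matrix. The transformation law then gives
\begin{equation}\label{eqn:cusps}
(\vartheta|g)(\tau)=c_0\vartheta_0(r\tau+r')+c_1\vartheta_1(r\tau+r'),
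\end{equation}
with $c_0,c_1\in\C$, $r\in\Q_{>0}$, and $r'\in\Q$ independent of $z$. As $p(0)=0$, the function $\vartheta$ decays exponentially at every cusp. Hence $v^{\frac\kappa2}\vartheta$, and with it each $v^{\frac\kappa2}(\vartheta|g)$, is bounded on $\HH$.

\section{Images of the theta lifts}\label{sec:image}

We first evaluate the unfolded integral without any truncation. In this section $z\in\HH$ is arbitrary and may lie on $E_D$.

\begin{lemma}\label{lem:gamma}
For $\sigma>\frac34$, one has $\Lambda_D(\vartheta)=6F_{j,s,D}(z)$. For all $m$ and $g\in\GL_2^+(\Q)$, the integral $\Lambda_m(\vartheta|g)$ over $v$ converges absolutely, and as a function of $z$ it is a constant multiple of some $F_{j,s,D}$.
\end{lemma}

\begin{proof}
Abbreviate $\alpha:=\alpha_k$, $\beta:=\beta_k$, and $w:=w_Q$, and note that $s-\frac{|\kappa|}2=\alpha+\eps$. By \eqref{eqn:seed}, \eqref{eqn:w}, and \eqref{eqn:theta}, we have $[\psi_D\overline\vartheta]v^{\kappa-2}=\sum_{Q\in\QQ_D}I_Q(v)$, where
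\[
I_Q(v):=\frac{(4\pi D)^s}{\Gamma(2s)}\,p(Q)\,v^{\beta-1}e^{-4\pi Dv/w}\sum_{n\geq0}\frac{(\alpha+\eps)_n}{(2s)_n\,n!}(4\pi Dv)^n.
\]
Each term gives a Gamma integral, so
\begin{equation}\label{eqn:gamma}
\int_0^\infty I_Q(v)\,dv=6C_sD^{\frac14-\frac k2}p(Q)\,w^\beta\,{}_2F_1(\alpha+\eps,\beta;2s;w)=6\varphi_{j,s,Q}(z).
\end{equation}
For $\eps=0$, the last equality holds because $p(Q)=(D/w)^kQ(z,1)^{-k}$. For $\eps=1$, it is \eqref{eqn:Euler} with $j=k$, combined with the formula for $|Q_z|$ in \eqref{eqn:w}. (If $\eps=w=1$, then $I_Q$ and $\varphi_{j,s,Q}(z)$ both vanish.)

To justify the interchanges, repeat the computation with absolute values. By Stirling's formula, the $n$-th term contributes $O(|p(Q)|(n+1)^{\eps-\frac32}w^{\re(\beta)+n})$. The sum over $n$ is thus $O(|p(Q)|w^{\re(\beta)}(1-w)^{-\frac\eps2})$. Since $|p(Q)|=y^{-j}(D/w)^{\frac k2}(1-w)^{\frac\eps2}$, we obtain
\begin{equation}\label{eqn:abs}
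\int_0^\infty|I_Q(v)|\,dv\ll y^{-j}w_Q^{\sigma-\frac14}.
\end{equation}
This is summable over $\QQ_D$ by Lemma \ref{lem:count}, which proves the first claim.

For the second, use \eqref{eqn:cusps} and observe that $\psi_m(\tau)$ is a constant multiple of $\psi_{m/r}(r\tau+r')$. A change of variables turns $\Lambda_m(\vartheta|g)$ into a linear combination of $\Lambda_{m/r}(\vartheta_0)$ and $\Lambda_{m/r}(\vartheta_1)$. If $m/r$ is a discriminant $D$, then one integrand is that of $\Lambda_D(\vartheta)$ and the other vanishes. Otherwise both vanish.
\end{proof}

We next remove the truncation.

\begin{lemma}\label{lem:limit}
For $\sigma>1$ and $g\in\GL_2^+(\Q)$, one has $\Lambda_m\left((\chi_T\vartheta)|g\right)\to\Lambda_m(\vartheta|g)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We have $(\chi_T\vartheta)|g=\chi_T(g\tau)\cdot(\vartheta|g)$. Writing $g$ as an element of $\SL_2(\Z)$ times an upper triangular matrix gives $\chi_T(g\tau)=\chi_T(\rho\tau+\rho')$ with $\rho\in\Q_{>0}$ and $\rho'\in\Q$. On $v\geq1/\rho$, this factor merely ends the convergent integral over $v$ at $T/\rho$. On $v<1/\rho$, it tends to $1$ pointwise, and $\psi_m\overline{(\vartheta|g)}v^{\kappa-2}\ll v^{\sigma-2}$ because $v^{\frac\kappa2}(\vartheta|g)$ is bounded. Dominated convergence finishes the proof.
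\end{proof}

\begin{proposition}\label{prop:lift}
Let $\sigma>1$. Then $\Phi(P_{\kappa,s,D})=F_{j,s,D}$, and each $\Phi(P_{g,m})$ is a constant multiple of some $F_{j,s,D}$.
\end{proposition}

\begin{proof}
We use \eqref{eqn:unfold} and apply Lemma \ref{lem:limit} to each of the finitely many slash operators in $\pr$. This gives
\[
6\left\langle P_{1,D}|\pr,\chi_T\vartheta\right\rangle=\Lambda_D\left((\chi_T\vartheta)|\pr\right)\longrightarrow\Lambda_D(\vartheta|\pr)=\Lambda_D(\vartheta).
\]
Likewise, $6\langle P_{g,m},\chi_T\vartheta\rangle\to n_g\Lambda_m(\vartheta|g)$. Both claims now follow from Lemma \ref{lem:gamma}.
\end{proof}

\section{Relation between the two weights}\label{sec:relation}

Let $\sigma>\frac34$. By \eqref{eqn:gamma} and \eqref{eqn:abs}, we have $\varphi_{j,s,Q}\ll y^{-j}w_Q^{\sigma-\frac14}$. Lemma \ref{lem:count} therefore shows that $F_{j,s,D}$ converges locally uniformly on $\HH$ and satisfies (L4). Everything else can be checked on a single summand.

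\begin{proof}[Proof of Theorem \ref{thm:xi}]
Let $Q_z\neq0$ and $w=w_Q$. From $Q(z,1)-iy\,\partial_zQ(z,1)=yQ_z$ we get $\partial_zw=-iwQ_z/Q(z,1)$. The chain rule and \eqref{eqn:w} then give
\[
\xi_{2j}\left(Q(z,1)^{-j}h_{j,s}(w)\right)=2D^{\frac12-j}\sgn(Q_z)Q(z,1)^{j-1}\,w^{j+\frac12}(1-w)^{\frac12}\,\overline{h_{j,s}'(w)}.
\]
Differentiating the power series gives $h_{j,s}'(w)=\alpha_jw^{\alpha_j-1}{}_2F_1(\alpha_j+1,\beta_j;2s;w)$. By \eqref{eqn:Euler}, this means that $w^{j+\frac12}(1-w)^{\frac12}h_{j,s}'(w)=\alpha_jh_{1-j,s}(w)$. As $\sgn(Q_z)$ is locally constant, we conclude that
\begin{equation}\label{eqn:key}
\xi_{2j}\left(\varphi_{j,s,Q}\right)=2\overline{\alpha_j}\,\varphi_{1-j,\overline s,Q}.
\end{equation}
Applying this twice yields
\[
\Delta_{2j}\varphi_{j,s,Q}=-4\alpha_j\alpha_{1-j}\varphi_{j,s,Q}=4\lambda_s\varphi_{j,s,Q}.
\]
By locally uniform convergence, both identities pass to the sum over $\QQ_D$ as identities of distributions on $\HH\setminus E_D$. The second shows that $F_{j,s,D}$ satisfies (L2) with eigenvalue $4\lambda_s$. The first then holds pointwise, which is the claim.
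\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:pos} (1) and \ref{thm:neg} (1)]
We have just established (L2) and (L4). For $\gamma\in\SL_2(\Z)$ with bottom row $(c',d')$, one has
\begin{equation}\label{eqn:action}
(Q\circ\gamma)(z,1)=(c'z+d')^2Q(\gamma z,1),\qquad(Q\circ\gamma)_z=Q_{\gamma z}.
\end{equation}
Thus $|_{2j}\gamma$ permutes the summands, which gives (L1).

It suffices to check (L3) termwise. Each summand is $\sgn(Q_z)^\eps$ times a continuous function, so only the case $\eps=1$ and $Q_z=0$ matters. In this case $(y+r)Q_{z+ir}=ar(2y+r)$. Hence $\sgn(Q_{z+ir})+\sgn(Q_{z-ir})=0$ for $0<r<y$, as required.

Finally, let $s=\frac k2+\frac14$. Then $h_{k,s}=1$, so $f_{k,s,D}=C_sD^{\frac k2+\frac14}\sum_{Q\in\QQ_D}Q(z,1)^{-k}$ is holomorphic. The formula $\Gamma(k)\Gamma(k+\frac12)=2^{1-2k}\sqrt\pi\,\Gamma(2k)$ turns this into \eqref{eqn:cusp}. Since $Q(\cdot,1)$ is nonconstant with real roots, each $|Q(z,1)|^{-k}$ decreases to $0$ as $y\to\infty$. The sum is therefore a cusp form.
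\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:pos} (2) and \ref{thm:neg} (2) for $\sigma>1$]
The lifts of the series $P_{\kappa,s,D}$ are given by Proposition \ref{prop:lift}. In both theorems, the hypothesis on $s$ reads $\sigma\geq\frac{|\kappa|}2$. By Lemma \ref{lem:span} and Proposition \ref{prop:lift}, the lift of any weak Maass form is thus a finite linear combination of the $F_{j,s,D}$. It is a local Maass form by part (1).
\end{proof}

\section{The case $k=2$ and $\sigma\leq1$}\label{sec:small}

Only the first assertion of Theorem \ref{thm:neg} (2) for $k=2$ and $\frac14\leq\sigma\leq1$ remains. No Poincar\'e series are available here, so we adapt the method of \cite{Borcherds,Bruinier,CF}.

Formulas \eqref{eqn:gamma} and \eqref{eqn:abs} concern a single $Q$ and remain valid. Moreover, for each $w_0<1$ there is a $\delta>0$ such that
\begin{equation}\label{eqn:tail}
\int_V^\infty|I_Q(v)|\,dv\ll y\,w_Q^{-1}e^{-\delta V/w_Q}\qquad(w_Q\leq w_0,\ V>0).
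\end{equation}
To see this, fix $w_0<\theta<1$ and bound the exponential in $I_Q$ by $e^{-4\pi D(1-\theta)V/w_Q}e^{-4\pi Dv\theta/w_0}$. The remaining integral converges as in Lemma \ref{lem:gamma}, and $|p(Q)|\leq Dy/w_Q$.

\begin{proof}[Proof of Theorem \ref{thm:neg} (2) for $\sigma\leq1$]
Decompose $\Gamma\backslash\HH$ into the compact set $\{\height\leq1\}$ and three cusp neighborhoods. In each of the latter, split $H|g$ into its principal part and remainder. By \eqref{eqn:cusps} and the change of variables in Lemma \ref{lem:gamma}, the principal parts contribute to $\Phi(H)$ a finite linear combination of series
\[
S(z)=\sum_{Q\in\QQ_D}\int_r^\infty I_Q(v)\,dv\qquad(r>0).
\]
Let $E$ be the union of the sets $E_D$ that occur, and let $B(z)$ be the contribution of the compact set and the remainders.

For $v\gg1$, the terms of \eqref{eqn:theta} are $O(y^5v^{-1}\|Q\|^{-4})$, by Lemma \ref{lem:count} and the bounds $|p(Q)|\leq yN_z(Q)$ and $e^{-t}\ll t^{-3}$. Hence $B$ is continuous and $O(y^5)$. Next, $\int_r^\infty|I_Q|\ll yw_Q^2\ll y^5\|Q\|^{-4}$, by \eqref{eqn:abs} if $w_Q>\frac12$ and by \eqref{eqn:tail} otherwise. By \eqref{eqn:gamma}, each term of $S$ differs from $6\varphi_{-1,s,Q}$ by the continuous function $\int_0^rI_Q$. Thus $\Phi(H)$ exists, is continuous outside $E$, and satisfies (L3) and (L4). Condition (L1) follows from \eqref{eqn:theta} and \eqref{eqn:action}.

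For (L2), write $K:=v^{-\frac12}\overline\vartheta=\sum_{Q\in\QQ}K_Q$, where $K_Q=v^{\frac32}Q_zQ(z,1)e^{-4\pi Q_z^2v}e(D_Q\tau)$. Using $\partial_{\overline z}Q_z=-\frac i2y^{-2}Q(z,1)$ and \eqref{eqn:split}, we find for smooth $G$ that
\begin{align*}
\Delta_{-2,z}\left(Q(z,1)G(Q_z)\right)&=-Q(z,1)\left(\left(Q_z^2+D_Q\right)G''(Q_z)+4Q_zG'(Q_z)\right),\\
\Delta_{\frac12,\tau}\left(G(v)e(D_Q\tau)\right)&=\left(-v^2G''(v)+\left(4\pi D_Qv^2-\tfrac v2\right)G'(v)\right)e(D_Q\tau).
\end{align*}
With $X:=4\pi Q_z^2v$ and $Y:=4\pi D_Qv$, it follows that
\[
\Delta_{-2,z}K_Q=\left(-4X^2-4XY+14X+6Y-4\right)K_Q=\big(4\Delta_{\frac12,\tau}+2\big)K_Q.
\]
Hence $(\Delta_{-2,z}-4\lambda_s)K=4\mathcal LK$, where $\mathcal L:=\Delta_{\frac12,\tau}+\frac12-\lambda_s$ is the transpose of $\Delta_{-\frac12}-\lambda_s$ with respect to $d\mu$.

Choose a smooth $\eta:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $T>1$, put $\eta_T:=\eta(\height(\tau)-T)$ and $J_T(z):=\int_{\Gamma\backslash\HH}\eta_THK\,d\mu$. By the bounds above, $J_T\to6\Phi(H)$ pointwise and locally boundedly, and hence as distributions. Since $\int_{\Gamma\backslash\HH}H\mathcal L(\eta_TK)\,d\mu=0$, we have
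\[
(\Delta_{-2}-4\lambda_s)J_T=4\int_{\Gamma\backslash\HH}H\cdot\left(\eta_T\mathcal LK-\mathcal L(\eta_TK)\right)d\mu.
\]
In the coordinate at each cusp, the second factor is $(v^2\eta_T''+\frac v2\eta_T')K+2v^2\eta_T'\partial_vK$, which is supported on $T\leq v\leq T+1$.

Now restrict $z$ to a compact set disjoint from $E$. The remainders of $H$ contribute an exponentially small amount as $T\to\infty$, because $K$ and $\partial_vK$ decay exponentially. After integration over $u$, each term of a principal part contributes
\[
\ll T^2\sum_{Q\in\QQ_D}w_Q^{-1}\int_{rT}^\infty|I_Q(v)|\,dv.
\]
By Lemma \ref{lem:count}, all of these $w_Q$ are at most some $w_0<1$ on our compact set. The sum therefore tends to $0$ uniformly, by \eqref{eqn:tail}. Thus $(\Delta_{-2}-4\lambda_s)\Phi(H)=0$ as a distribution on $\HH\setminus E$, which gives (L2).
\end{proof}

\begin{remark}
These estimates are locally uniform in $s$. Suppose that $P_{-\frac12,s,D}$ is continued from $\sigma>1$ to a larger domain as a holomorphic family of weak Maass forms, with locally uniform remainders (see \cite{Fay}). Its lift is then holomorphic in $s$, so it continues $\mathcal F_{-1,s,D}$. Both parts of Theorem \ref{thm:neg} therefore persist if the series are interpreted by such a continuation.
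\end{remark}

\begin{thebibliography}{99}
\bibitem{Borcherds} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.
\bibitem{BK} K. Bringmann and B. Kane, \emph{A direct proof of Mono--Rolen--Stumpenhusen and new constructions via the Maass raising operators}, arXiv:2606.27212 (2026).
\bibitem{BKK} K. Bringmann, B. Kane, and W. Kohnen, \emph{Locally harmonic Maass forms and the kernel of the Shintani lift}, Int. Math. Res. Not. (2015), no.~11, 3185--3224.
\bibitem{BKV} K. Bringmann, B. Kane, and M. Viazovska, \emph{Theta lifts and local Maass forms}, Math. Res. Lett. \textbf{20} (2013), 213--234. References are to the version arXiv:1209.5163.
\bibitem{Bruinier} J. Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. \textbf{1780}, Springer, 2002.
\bibitem{CF} J. Crawford and J. Funke, \emph{The Shimura--Shintani correspondence via singular theta lifts and currents}, arXiv:2112.11379 (2021).
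\bibitem{ES} S. Ehlen and S. Sankaran, \emph{On two arithmetic theta lifts}, Compos. Math. \textbf{154} (2018), 2090--2149.
\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. \textbf{55}, Birkh\"auser, 1985.
\bibitem{Fay} J. Fay, \emph{Fourier coefficients of the resolvent for a Fuchsian group}, J. Reine Angew. Math. \textbf{293/294} (1977), 143--203.
\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem{Hovel} M. H\"ovel, \emph{Automorphe Formen mit Singularit\"aten auf dem hyperbolischen Raum}, Ph.D. thesis, TU Darmstadt, 2012.
\bibitem{Iwaniec} H. Iwaniec, \emph{Topics in classical automorphic forms}, Grad. Stud. Math. \textbf{17}, Amer. Math. Soc., 1997.
\bibitem{Kohnen} W. Kohnen, \emph{Newforms of half-integral weight}, J. Reine Angew. Math. \textbf{333} (1982), 32--72.
\bibitem{Roelcke} W. Roelcke, \emph{Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene I}, Math. Ann. \textbf{167} (1966), 292--337.
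\bibitem{Shintani} T. Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. \textbf{58} (1975), 83--126.
\bibitem{ZagierDN} D. Zagier, \emph{Modular forms associated to real quadratic fields}, Invent. Math. \textbf{30} (1975), 1--46.
\bibitem{ZagierRS} D. Zagier, \emph{The Rankin--Selberg method for automorphic functions which are not of rapid decay}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 415--437.
\end{thebibliography}

\end{document}
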